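\documentclass[letterpaper,11pt]{amsart}

\usepackage{amsfonts,amsthm,amsmath,amssymb,geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\rk}{\mathrm{rk}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\res}{\mathrm{res}}
\newcommand{\Res}{\mathrm{Res}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\XX}{\mathbb{X}}
\newcommand{\YY}{\mathbb{Y}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cU}{\mathcal{U}}

\title{On the typical real ranks of ternary forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

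\begin{abstract}
We study the typical real Waring ranks of ternary forms of degree $d$. We prove that the largest one lies between $2d^2/9$ and $(d+2)^2/4$. In particular, the number of typical ranks grows quadratically with the degree.
\end{abstract}

\maketitle

\section{Introduction}

Let $S=\RR[x_0,x_1,x_2]$, and let $S_d$ be the space of forms of degree $d\geq 1$, whose dimension is $N=\binom{d+2}{2}$. The {\it real rank} $\rk_{\RR}(F)$ of $F\in S_d$ is the least $r$ for which we can write
\begin{equation}\label{dec}
F=\sum_{i=1}^r c_iL_i^d
\end{equation}
with $c_i\in\RR$ and $L_i\in S_1$. An integer $r$ is a {\it typical rank} if the forms of real rank $r$ contain a nonempty Euclidean open subset of $S_d$. We denote the largest typical rank by $\rho(d)$. The same notions make sense in any number of variables.

Over the complex numbers there is a single typical rank, the generic rank, which was computed in \cite{AH}. For ternary forms it is about $d^2/6$. Over the reals there may be several typical ranks, and it is a basic problem to find how many there are and how far they reach beyond the generic rank. For binary forms they are all the integers from $\lfloor d/2\rfloor+1$ to $d$, as conjectured in \cite{CO} and proved in \cite{Bl}.

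Much less is known in three variables. The typical ranks form an interval \cite{BBO}, which starts at the generic rank and ends at or before twice that number \cite{BT}. By \cite{BBO}, ternary cubics have one typical rank, and we have $7\leq\rho(4)\leq 8$ and $\rho(5)\leq 13$. Degrees up to eight are studied further in \cite{MMSV}, and varieties other than the Veronese in \cite{BS}. As far as we know, it has remained open whether the number of typical ranks of ternary forms is bounded, and even whether it can exceed two.

Here we determine the order of growth of this number. We prove that
$$
\frac{2d^2}{9}\leq\rho(d)\leq\frac{(d+2)^2}{4}
$$
for all $d$. Thus there are quadratically many typical ranks. Asymptotically, the largest one is between $4/3$ and $3/2$ times the generic rank; we do not determine the exact ratio.

Two steps in the proof of the lower bound resemble an argument of Carlini, Kummer, Oneto and Ventura \cite[Theorems 3.4 and 3.5]{CKOV}. They separate the real and complex ranks of a monomial by means of the trace form of an apolar set. This form is positive definite if the points are real, while the trace of a certain square vanishes because its matrix has zero diagonal. In our proof, we first degenerate a general form so that the trace of a sum of squares tends to zero. This forces all real apolar points to collide at one point. Next, we apply the zero diagonal argument to the differentials of the multiplication matrices. The possible limits then form an isotropic family, so that each summand of (\ref{dec}) accounts for about two parameters instead of three. There is a further difficulty: a limit of linear spans can be larger than the span of the limit scheme; see \cite{BB}. We control this with rank two vector bundles, following the methods of Reider \cite{Re} and Langton \cite{La}.

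\smallskip

Section \ref{Background} collects the tools we need, and Section \ref{Main} contains the results. The upper bound is Theorem \ref{upper}. The trace argument is carried out in Lemma \ref{collapse} and Proposition \ref{punctual}, and the limits of colliding decompositions are described in Theorem \ref{limits}. The lower bound is Theorem \ref{lower}, and the typical ranks are counted in Corollary \ref{count}.

\section{Background}\label{Background}

The ring $T=\RR[X_0,X_1,X_2]$ acts on $S$ by differentiation. This identifies $S_d$ with the dual space of $T_d$. Up to the factor $d!$, the power $(p_0x_0+p_1x_1+p_2x_2)^d$ becomes the evaluation $\ev_p$ at $p=(p_0,p_1,p_2)$. Hence a decomposition (\ref{dec}) expresses a functional on $T_d$ as a combination of evaluations at $r$ real points, which are said to be {\it apolar} to $F$; see \cite[Lemma 1.15]{IK}.

The forms of a given real rank are a semialgebraic set. Therefore the forms of real rank greater than $\rho(d)$ are a semialgebraic set of dimension less than $N$. A parameter count gives $\rho(d)\geq N/3$, and more precisely we have the following.

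\begin{theorem}[\cite{AH,BT,BBO}]\label{interval}
For $d\geq 5$, the typical ranks of ternary forms of degree $d$ are the integers $r$ with $\lceil N/3\rceil\leq r\leq\rho(d)$.
\end{theorem}

We will need to count finite schemes on a surface.

\begin{theorem}[\cite{Br}]\label{Briancon}
The subschemes of length $\ell\geq 1$ supported at a given point of a smooth complex surface form a variety of dimension $\ell-1$.
\end{theorem}

\noindent Consequently, the subschemes of length $\ell$ whose support lies on a given curve form a family of dimension at most $\ell$.

Next we recall residues; see \cite[Chapter 5]{GH2}. Let $E$ be a rank two bundle on a smooth surface, $s$ a section of $E$ with isolated zeros, and $f$ a section of $\det E\otimes\omega$, where $\omega$ is the canonical bundle. Near a zero $p$, write $s=g_1e_1+g_2e_2$ and $f=h\,(e_1\wedge e_2)\otimes(du\wedge dv)$. We set
$$
\res_p(f)=\Res_p\left[\frac{h\,du\wedge dv}{g_1,\ g_2}\right].
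$$
At a simple zero this equals $h(p)/J(p)$, where $J$ is the Jacobian determinant of $(g_1,g_2)$. The residue vanishes for $h\in(g_1,g_2)$. By local duality, the residue of a product is a perfect pairing on $\cO_p/(g_1,g_2)$.

\begin{theorem}[{\sc Residue theorem and Serre construction}, \cite{GH1}]\label{Serre}
Consider $\PP^2$ over a field of characteristic zero, with a fixed isomorphism $\omega\cong\cO(-3)$.
\begin{enumerate}
\item For $E,s,f$ as above, we have $\sum_p\res_p(f)=0$.
\item Let $Z$ be a finite set of rational points. Suppose that $\sum_{p\in Z}c_pf(p)=0$ for all forms $f$ of degree $d$, with all $c_p\neq0$. Then there are a rank two bundle $E$, a section $s$ with zero scheme $Z$, and an isomorphism $\delta:\det E\to\cO(d+3)$, such that $\res_p(f)=c_pf(p)$ for all such $f$ and all $p\in Z$.
\end{enumerate}
\end{theorem}

\noindent In the situation of (2), the map $\delta(s\wedge\cdot)$ gives an exact sequence
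\begin{equation}\label{Koszul}
0\to\cO\to E\to I_Z(d+3)\to0.
\end{equation}

Finally, let $A$ be a finite algebra, and let $m_f$ be the multiplication by $f\in A$. The {\it trace form} of $A$ is $B(f,g)=\Tr(m_fm_g)$. If $A$ is the real coordinate ring of a finite set of real points, then $B(f,f)=\sum_pf(p)^2$, so $B$ is positive definite.

We also need a differential version of $B$. It is a matrix expression for the two-form on families of zero-cycles introduced by Mumford \cite{Mu}. Let $g_1,g_2\in\CC[u,v]$ depend holomorphically on a point of a small polydisc $\Delta$, and suppose that they have an isolated common zero at the origin for the central parameter. The algebras of their common zeros near the origin form a vector bundle on $\Delta$. In a holomorphic frame, each $m_f$ is a matrix of functions on $\Delta$.

\begin{proposition}\label{traceform}
For $f,g\in\CC[u,v]$ and tangent vectors $\xi,\eta$ at a point of $\Delta$, we have, in any frame,
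$$
\Tr(dm_f\wedge dm_g)(\xi,\eta)=\sum_p\Res_p\left[\frac{(\partial_\xi g_1\,\partial_\eta g_2-\partial_\xi g_2\,\partial_\eta g_1)\,df\wedge dg}{g_1,\ g_2}\right],
$$
where $p$ runs over the common zeros near the origin.
\end{proposition}

\begin{proof}
A change of frame adds to the one-form $\Tr(m_f\,dm_g)$ a term $\Tr(m_f[m_g,\theta])$, where $\theta$ is a matrix of one-forms. This term vanishes because $m_f$ and $m_g$ commute. Taking the exterior derivative, we see that the left-hand side does not depend on the frame.

We may enlarge the family by adding independent constants to $g_1$ and $g_2$. The general member then has simple zeros, and by continuity it suffices to treat such a member. In the frame of idempotents the matrices are diagonal, and the left-hand side is $\sum_p(df\wedge dg)(\partial_\xi p,\partial_\eta p)$. The Jacobian matrix of $(g_1,g_2)$ sends $\partial_\xi p$ to $-(\partial_\xi g_1,\partial_\xi g_2)$, and likewise for $\eta$. The formula follows by taking determinants.
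\end{proof}

\section{Typical ranks of ternary forms}\label{Main}

We begin with the upper bound. The number that appears is the length of the local apolar schemes of \cite{BR}. The use of ellipses to obtain real intersection points is borrowed from the construction of real morsifications; see \cite{LS}.

\begin{theorem}\label{upper}
For every $d$, we have $\rho(d)\leq\lfloor(d+2)^2/4\rfloor$.
\end{theorem}

\begin{proof}
Set $a=\lfloor d/2\rfloor+1$ and $b=d+2-a$, so that $ab=\lfloor(d+2)^2/4\rfloor$. Let $F$ be general and put $\phi=F(0,x_1,x_2)$. By Sylvester's theorem on binary forms (see \cite{IK}), the annihilator of $\phi$ in $\RR[X_1,X_2]$ is generated by coprime forms $g_1,g_2$ of degrees $a,b$.

Up to constants, $g_1$ and $g_2$ are products of linear forms $l$ and of positive definite quadratic forms $q$ of determinant one. Two distinct ellipses of the form $q=1$ meet transversally in four real points, as one sees by simultaneous diagonalization. A line $l=0$ meets such an ellipse transversally in two real points. Replace each factor $l$ by $l-c$, with $c$ near $0$, and each factor $q$ by $q-c$, with $c$ near $1$. We choose the constants independently and generically. The resulting polynomials $G_1,G_2$ have leading forms $g_1,g_2$, and they meet in a set $\XX$ of $ab$ distinct real points of the chart $X_0=1$.

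Let $J$ be the Jacobian determinant of $(G_1,G_2)$, and put $\lambda(f)=\sum_{p\in\XX}f(p)/J(p)$ for $\deg f\leq d$. By Theorem \ref{Serre}(1), $\lambda$ vanishes in degrees at most $a+b-3=d-1$. It kills the multiples of $G_1$ and $G_2$, so it also kills $(g_1,g_2)_d$. Moreover, $\lambda(J)=ab\neq0$. Thus $\phi$ is a nonzero multiple of $\lambda$.

Consider the map sending $ab$ real points and $ab$ real coefficients to the corresponding combination of evaluations. At our decomposition of $\phi$, the image of its differential is the annihilator of the forms in $T_d$ that are singular along $\XX$. Since $\XX$ is a complete intersection, these forms lie in the square of its homogeneous ideal. This square starts in degree $2a>d$, so the differential is surjective. Hence all forms near $\phi$ have real rank at most $ab$. This applies to $F(\varepsilon x_0,x_1,x_2)$ for small $\varepsilon\neq0$, which has the same rank as $F$.
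\end{proof}

For the lower bound we use the classical degeneration of $\PP^2$ to the cone over the rational normal quartic. Until the end of the proof of Proposition \ref{inequality}, the degree $d=2k$ is even. Let $Q=X_0^2+X_1^2+X_2^2$, let $w$ be a variable of degree two, and consider the surfaces
\begin{equation}\label{family}
\{Q=\tau w\}\subset\PP(1,1,1,2).
\end{equation}
For $\tau\neq0$ this surface is $\PP^2$. For $\tau=0$, a parametrization of the conic $Q=0$ over $\CC$ identifies it with
$$
\Sigma=\PP(1,1,4)=\mathrm{Proj}\,R,\qquad R=\CC[u,v,w],\quad\deg u=\deg v=1,\quad\deg w=4.
$$
This identification doubles degrees. The only singular point of $\Sigma$ is the vertex $P=[0:0:1]$. The rank one reflexive sheaves on $\Sigma$ are the sheaves $\cO_\Sigma(j)$, with global sections $R_j$, and $\omega_\Sigma=\cO_\Sigma(-6)$. Counting monomials gives, for $j\geq-5$,
\begin{equation}\label{h}
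h(j):=\dim R_j=\chi(\cO_\Sigma(j))=\frac{(j+3)^2-\epsilon_j}{8},
\end{equation}
where $\epsilon_j=1,0,1,4$ for $j\equiv0,1,2,3\pmod 4$, respectively.

Choose complements $H_j$ of $QT_{j-2}$ in $T_j$, and put $M=\bigoplus_{i=0}^kw^iH_{d-2i}$. For every $\tau$, the space $M$ maps isomorphically onto the degree $d$ part of the coordinate ring of (\ref{family}). So a functional $\Phi\in M^*$ determines a form $F_{\Phi,\tau}\in S_d$ for each real $\tau\neq0$. It also determines a functional on $R_{2d}\cong M\otimes\CC$.

Let $K=\CC((t))$. We say that a nonzero $\Phi$ is {\it $r$-collapsing} if, for some $m\geq1$ and $\tau=t^m$, it is a $K$-linear combination of the evaluations at no more than $r$ points of (\ref{family}), which are defined over $K$ and all specialize to $P$ at $t=0$.

\begin{lemma}\label{collapse}
Every $\Phi\in M^*$ outside a semialgebraic set of dimension less than $N$ is $\rho(d)$-collapsing.
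\end{lemma}

\begin{proof}
Consider the semialgebraic set of pairs $(\Phi,\tau)$ with $\tau>0$ and $\rk_\RR(F_{\Phi,\tau})>\rho(d)$. Its fibers over $\tau$ have dimension less than $N$, so its dimension is at most $N$. Hence its fiber over $\Phi$ is finite for all $\Phi$ outside a set of dimension less than $N$. Fix such a $\Phi\neq0$.

For small $\tau>0$, the form $F_{\Phi,\tau}$ has constant real rank $r\leq\rho(d)$. We choose a minimal decomposition depending semialgebraically on $\tau$. Since $Q$ is positive on real points, we can scale the apolar points so that $w=1$. On the algebra of these $r$ points, the trace form satisfies
$$
B(X_0,X_0)+B(X_1,X_1)+B(X_2,X_2)=r\tau.
$$
The left-hand side is the sum of the squares of all their coordinates $X_j$. Therefore every point tends to $P$ as $\tau\to0$. Expanding the points and the coefficients in Puiseux series proves the lemma.
\end{proof}

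We now count the schemes that can appear at $P$. Near $P$, the surface $\Sigma$ is the quotient of $\CC^2$ by the scalar action of the group $\mu_4$ of fourth roots of unity. Accordingly, we grade $\CC\{u,v\}$ by the degree modulo $4$. We call an ideal $I\subset\CC\{u,v\}$ {\it admissible} if it has finite colength and is generated by two elements that are homogeneous for this grading. The unit ideal is allowed. We write
$$
A=\CC\{u,v\}/I=\bigoplus_{i\in\ZZ/4}A_i,\qquad e(I)=\min_i\dim A_i.
$$

\begin{proposition}\label{punctual}
Let $e\geq0$.
\begin{enumerate}
\item If $I$ is admissible and $e(I)=e$, then $\dim A_i\leq e+2$ for all $i$.
\item The admissible ideals with $e(I)=e$ form a constructible family of dimension at most $e+3+\sqrt{e+2}$.
\end{enumerate}
\end{proposition}

\begin{proof}
We may disregard the unit ideal. Let $I=(g_1,g_2)$, where $g_1,g_2$ are polynomials that are homogeneous of degrees $\alpha,\beta\in\ZZ/4$. We compute the graded Euler characteristic of $\mathrm{Tor}(A,\CC)$ from the Koszul complex of $(u,v)$ and from that of $(g_1,g_2)$. This gives
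$$
(1-\zeta)^2\sum_i\zeta^i\dim A_i=(1-\zeta^\alpha)(1-\zeta^\beta)\qquad\text{for }\zeta\in\mu_4.
$$
So $\sum_i\zeta^i\dim A_i$ has modulus at most $1$ for $\zeta=-1$, and at most $2$ for $\zeta=\pm\sqrt{-1}$. By Fourier inversion, the integers $\dim A_i$ differ from each other by at most $5/2$. This proves (1).

In particular, $\dim A\leq4e+6$. In a punctual Hilbert scheme, being graded is a closed condition and having two generators is an open one. Thus our family is constructible. Let $\Delta$ be a small polydisc in a smooth stratum of maximal dimension, on which the dimensions of all the spaces $(u,v)^jA$ are constant. Let $I=(g_1,g_2)$ be its center. The generators extend to holomorphic families of homogeneous generators over $\Delta$. By conservation of length, these have no other common zeros near the origin. The tangent space of the Hilbert scheme is $\mathrm{Hom}(I,A)$, so
$$
\xi\mapsto(\xi_1,\xi_2)=(\partial_\xi g_1,\partial_\xi g_2)
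$$
embeds the tangent space of $\Delta$ at $I$ into $A_\alpha\oplus A_\beta$.

Let $\nu$ be the least order of an element of $I$. Then $\nu^2\leq\dim A$, and hence $\nu/2\leq\sqrt{e+2}$. After a linear change of coordinates, we may assume that $A/uA=\CC[v]/(v^\nu)$.

Choose a frame over $\Delta$ adapted to the filtration by the spaces $(u,v)^jA$. The matrices $m_{u^3}$ and $m_v$ are strictly triangular, and so are their differentials. Thus $dm_{u^3}\wedge dm_v$ has zero diagonal and zero trace. By Proposition \ref{traceform}, the tangent space of $\Delta$ is isotropic for the alternating form
$$
\Omega(\xi,\eta)=\Res_0\left[\frac{u^2(\xi_1\eta_2-\xi_2\eta_1)\,du\wedge dv}{g_1,\ g_2}\right]
$$
on $A_\alpha\oplus A_\beta$.

The residue vanishes on $A_i$ unless $i=\alpha+\beta-2$. By local duality, $A_\beta$ is dual to $A_{\alpha-2}=A_{\alpha+2}$. Hence $\Omega$ has rank $2\kappa$, where $\kappa$ is the rank of $u^2:A_\alpha\to A_{\alpha+2}$. It follows that
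$$
\dim\Delta\leq\dim A_\alpha+\dim A_\beta-\kappa=\dim A_\alpha+\dim(A/u^2A)_{\alpha+2}.
$$
The algebra $A/u^2A$ is spanned by the monomials $v^j$ and $uv^j$ with $0\leq j<\nu$. At most $\nu/2+1$ of them have a given degree modulo $4$. Together with (1), this proves (2).
\end{proof}

A collapsing functional need not be supported at $P$, because the coefficients of its decomposition may be unbounded. The next result shows that the failure is confined to a curve, and that this curve uses up many of the points.

\begin{theorem}\label{limits}
Let $\Phi$ be $r$-collapsing, with $r\leq(k+1)^2$. Then there are an integer $0\leq a\leq d+2$, a nonzero $G\in R_a$, a finite subscheme $\YY\subset\Sigma\setminus\{P\}$ whose support lies on $\{G=0\}$, and an admissible ideal $I$, with the following properties.
\begin{enumerate}
\item If $f\in R_{2d-2a}$ vanishes on $\YY$ and $f(u,v,1)\in I$, then $\Phi(G^2f)=0$.
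\item We have
$$
\mathrm{length}(\YY)+e(I)\leq r-\frac{a(2d+6-a)-1}{4}.
$$
\end{enumerate}
\end{theorem}

\begin{proof}
Put $D=2d+6$. Let $\cX$ be the scheme (\ref{family}) over $\CC[[t]]$, with $\tau=t^m$. It is normal, flat and projective, and its fibers are $\PP^2_K$ and $\Sigma$. The open set $\cU=\cX\setminus\{P\}$ is smooth over $\CC[[t]]$. The sheaf $\cO(1)$ is invertible on $\cU$, and $\cO(2)$ is invertible on $\cX$. By adjunction, we identify the relative canonical bundle of $\cU$ with $\cO(-3)$. Decreasing $r$ if necessary, we write $\Phi=\sum_{i=1}^rc_i\ev_{p_i}$, where the $c_i$ are nonzero and the $p_i$ are distinct points specializing to $P$.

\smallskip

{\it Step 1: a vector bundle.} Choose general points $\bar y_1,\ldots,\bar y_N$ of $\Sigma$, in particular away from $P$ and from $w=0$. Their evaluations form a basis of $R_{2d}^*$, in which all coordinates of $\Phi$ are nonzero. Lift them to sections $y_j$ of $\cU$ over $\CC[[t]]$. Then
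$$
\Phi=\sum_{j=1}^N\lambda_j\ev_{y_j},\qquad\lambda_j\in\CC[[t]]^\times.
$$
Apply Theorem \ref{Serre}(2) to the relation $\sum\lambda_j\ev_{y_j}-\sum c_i\ev_{p_i}=0$. We obtain $E,s,\delta$ on $\PP^2_K$, where the zero scheme $Z$ of $s$ consists of these $r+N$ points. Let $\mathcal Z$ be the closure of $Z$ in $\cU$.

By a {\it model of level $n$} we mean a reflexive extension $\cE$ of $E$ to $\cX$ with two properties. First, $s$ is a section of $\cE$ whose reduction $s_0$ in $\cE_0=\cE/t\cE$ is nonzero. Second, $\delta(\det\cE)=t^n\cO(d+3)$ on $\cU$.

For a model, $\cE_0$ is torsion-free on $\Sigma$, since $\cE$ satisfies Serre's condition $S_2$. Its reflexive hull $V$ has determinant $\cO_\Sigma(D)$, and $V/\cE_0$ has finite length. The saturated rank one subsheaf of $V$ containing $s_0$ is isomorphic to $\cO_\Sigma(a)$ for some $a=a(\cE)\geq0$.

There is a model of some level $n\geq0$ with $a(\cE)=0$. Indeed, the formation of $\mathrm{Ext}^1$ commutes with inverting $t$. So, for large $n$, the sequence (\ref{Koszul}) extends on $\cU$ to
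$$
0\to\cO\to\cE\to t^nI_{\mathcal Z}(d+3)\to0.
$$
The middle sheaf has homological dimension at most one, and it is locally free away from the points $\bar y_j$, which have codimension three. Hence it is reflexive, and we extend it reflexively across $P$. The section $s_0$ has no zeros away from $P$ and the $\bar y_j$, so $a(\cE)=0$.

Suppose that a model of level $n\geq0$ is locally free at $\bar y_j$. Let $J$ be the Jacobian determinant of $s$ in a local frame and in relative coordinates. By the formula for the residue at a simple zero, $\lambda_jt^nJ(y_j)$ is a unit. Therefore
\begin{equation}\label{free}
\cE\text{ is locally free at }\bar y_j\ \Longrightarrow\ n=0\text{ and }\bar y_j\text{ is a simple zero of }s_0.
\end{equation}
If $\cE$ is not locally free at $\bar y_j$, then neither is $\cE_0$, so $\bar y_j$ lies in the support of $V/\cE_0$.

\smallskip

{\it Step 2: lowering the level.} Let $\cE$ have level $n>0$ and $a(\cE)\leq d+2$. We construct a model $\cE'$ of level $n-1$ with $a(\cE')\leq d+2$.

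By (\ref{free}), the length of $V/\cE_0$ is at least $N$. Let $i$ be the even element of $\{k+2,k+3\}$. By flatness and (\ref{Koszul}),
$$
\chi(V(-2i))\geq\chi(E(-i))+N=\binom{i-1}{2}+\binom{d+5-i}{2}-r\geq(k+1)(k+2)-r>0.
$$
Thus $H^0(V(-2i))$ or $H^2(V(-2i))$ is nonzero. In the first case there is a nonzero map $\cO_\Sigma(2i)\to V$, and we take the saturation of its image. In the second case Serre duality gives a nonzero map $V\to\cO_\Sigma(2i-6)$, and we take its kernel. Either way we find a saturated subsheaf $\cO_\Sigma(b)\subset V$ with $b\geq d+4$. It does not contain $s_0$, because $b\neq a(\cE)$.

Let $\mathcal L=\cO_\Sigma(b)\cap\cE_0$ and $\mathcal Q=\cE_0/\mathcal L$. Both sheaves are torsion-free of rank one, and $\mathcal Q$ has reflexive hull $\cO_\Sigma(D-b)$. Define
$$
\cE'=t^{-1}\ker(\cE\to\mathcal Q)\supset\cE.
$$
This sheaf is reflexive by the depth lemma, and $\det\cE'=t^{-1}\det\cE$. There is an exact sequence
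$$
0\to\mathcal Q\to\cE'_0\to\mathcal L\to0,
$$
and the reduction of $s$ in $\cE'_0$ is the nonzero image of $s_0$ in $\mathcal Q$. So $\cE'$ is a model of level $n-1$. Since $\mathcal Q$ is saturated in $\cE'_0$, we have $a(\cE')=D-b\leq d+2$.

By induction, there is a model $\cE$ of level zero with $a=a(\cE)\leq d+2$. We fix it from now on. Write $s_0=Gs'$, where $G\in R_a$ and $s'$ is a section with finitely many zeros of the reflexive twist $V(-a)$. Let $C=\{G=0\}$.

\smallskip

{\it Step 3: the zeros away from the curve.} We claim that $\cE$ is locally free at every closed point $x\in\Sigma\setminus(C\cup\{P\})$, and that $s_0(x)\neq0$ unless $x$ is one of the $\bar y_j$.

Let $\Lambda=\cO_{\cX,x}$, a regular local ring of dimension three. As $s$ has no zeros in codimension one, the map $\delta(s\wedge\cdot)$ gives an exact sequence
$$
0\to\Lambda\to\cE_x\to\mathcal I\to0
$$
for an ideal $\mathcal I\subset\Lambda$. On the punctured spectrum of $\Lambda$, the sheaf $\cE$ is locally free and $\mathcal I$ defines the zero scheme of $s$. Since $x\notin C$, this scheme coincides there with $\mathcal Z$. The ideal $\mathcal I$ has depth at least two by the exact sequence, and so does the ideal of $\mathcal Z$. Hence the two ideals are equal.

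If $x$ is none of the $\bar y_j$, then $\mathcal I=\Lambda$ and the claim follows. If $x=\bar y_j$, then $\mathcal I=(z_1,z_2)$ for relative coordinates $z_1,z_2$. Lift $-z_2$ and $z_1$ to $e_1,e_2\in\cE_x$. Then $\cE_x$ is generated by $s,e_1,e_2$, with a single relation
$$
\gamma s=z_1e_1+z_2e_2,\qquad\gamma\in\Lambda.
$$
Wedging with $e_2$ gives $\delta(e_1\wedge e_2)=\gamma$. Since $E$ is locally free, $\gamma(y_j)\neq0$. In the frame $e_1,e_2$ of $E$, the Jacobian determinant of $s$ at $y_j$ is $\gamma(y_j)^{-2}$. The residue formula now shows that $\lambda_j$ equals $\gamma(y_j)$ up to a unit. So $\gamma$ is a unit and $\cE_x$ is free, as claimed.

By (\ref{free}), the zeros of $s'$ outside $C\cup\{P\}$ are exactly the points $\bar y_j\notin C$, and they are simple. Let $N'$ be their number. We reduce the residue formula modulo $t$ and divide the section by $G$. This shows that the residue of $f\in R_{2d-2a}$ with respect to $s'$ at such a point is
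\begin{equation}\label{resy}
\res_{\bar y_j}(f)=\lambda_j(0)\,(G^2f)(\bar y_j).
\end{equation}

\smallskip

{\it Step 4: conclusion.} Let $\YY$ be the part of the zero scheme of $s'$ that is supported on $C\setminus\{P\}$. Let $\pi:\PP^2\to\Sigma$ be the quotient by $\mu_4$ given by $[u:v:z]\mapsto[u:v:z^4]$. The reflexive pullback of $V(-a)$ is an equivariant vector bundle, and $\pi^*s'$ is an invariant section. In a frame of eigenvectors at $[0:0:1]$, the two components of this section generate an admissible ideal $I$. As before, let $A=\CC\{u,v\}/I$.

Let $f$ be as in (1). On $\Sigma\setminus\{P\}$ it is a two-form with values in $\det(V(-a))$. We pull it back by $\pi$ and apply Theorem \ref{Serre}(1). The residues above $\YY$ and $P$ vanish, by the assumptions on $f$. The map $\pi$ is \'etale of degree four over each $\bar y_j$. Hence the residues (\ref{resy}) add up to zero. Since $G$ vanishes at the remaining $\bar y_j$, their sum is $\Phi(G^2f)$. This proves (1).

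Taking invariants in the Koszul complex of $\pi^*s'$, twisted by $\cO(a)$, gives an exact sequence
$$
0\to\cO_\Sigma(a)\to V\to\cO_\Sigma(D-a)\to\mathcal T\to0.
$$
The stalk of $\mathcal T$ at $P$ is one of the spaces $A_i$. Thus $\mathcal T$ has length at least $N'+\mathrm{length}(\YY)+e(I)$. On the other hand, by (\ref{free}), the $N-N'$ points $\bar y_j\in C$ lie in the support of $V/\cE_0$. So
$$
\chi(V)\geq\chi(E)+N-N'=h(0)+h(D)-r-N'.
$$
Comparing the two estimates, we obtain
$$
\mathrm{length}(\YY)+e(I)\leq r-\big(h(0)+h(D)-h(a)-h(D-a)\big).
$$
By (\ref{h}), the expression in parentheses is at least $(2a(D-a)-2)/8$. This proves (2).
\end{proof}

It remains to count parameters.

\begin{proposition}\label{inequality}
Let $d$ be even and $r=\rho(d)$. There is an integer $0\leq a\leq d+2$ such that
$$
a(2d+6-a)\leq4r+1\qquad\text{and}\qquad2r+\sqrt{r+2}\geq N-\frac{(a-3)^2}{8}-\frac92.
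$$
\end{proposition}

\begin{proof}
By Lemma \ref{collapse}, the $r$-collapsing functionals are Zariski dense in $R_{2d}^*$. By Theorem \ref{upper} we have $r\leq(k+1)^2$, so Theorem \ref{limits} applies to all of them. There are finitely many possibilities for the three numbers $a$, $\mathrm{length}(\YY)$ and $e(I)$. We fix one that occurs for a Zariski dense set of functionals, and we put $e=\mathrm{length}(\YY)+e(I)$. Theorem \ref{limits}(2) gives the first inequality, and also $e\leq r$.

By Theorem \ref{Briancon} and Proposition \ref{punctual}(2), the triples $([G],\YY,I)$ form a constructible family of dimension at most
$$
h(a)-1+e+3+\sqrt{e+2}.
$$
For each triple, the forms $f$ in Theorem \ref{limits}(1) are a subspace of codimension at most $e+2$ in $R_{2d-2a}$, by Proposition \ref{punctual}(1). So $\Phi$ lies in a linear space of dimension at most $N-h(2d-2a)+e+2$. The union of these spaces has dimension $N$, and therefore
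$$
h(2d-2a)\leq h(a)+2e+4+\sqrt{e+2}.
$$
By (\ref{h}), we have $h(2d-2a)=N-a(2d+3-a)/2$ and $h(a)\leq(a+3)^2/8$. Using Theorem \ref{limits}(2) once more, we get
$$
2r+\sqrt{r+2}\geq N+\frac{3a}{2}-\frac{(a+3)^2}{8}-\frac92,
$$
which is the second inequality.
\end{proof}

We can now prove the lower bound in all degrees.

\begin{theorem}\label{lower}
For every $d$, we have $\rho(d)\geq2d^2/9$. If $d\geq10$ is even, then $\rho(d)\geq2(d+1)^2/9$.
\end{theorem}

\begin{proof}
For $d\leq9$ we have $\rho(d)\geq N/3\geq2d^2/9$.

Let $d\geq10$ be even, and suppose that $r=\rho(d)<2(d+1)^2/9$. Take $a$ as in Proposition \ref{inequality}. The function $a(2d+6-a)$ is increasing on $[0,d+3]$, and its value at $2d/3$ is $8d^2/9+4d>4r+1$. Hence $a<2d/3$, and so $|a-3|\leq2d/3-3$. We also have $\sqrt{r+2}\leq(d+2)/2$. Thus
$$
2r\geq\frac{(d+1)(d+2)}{2}-\frac{(2d-9)^2}{72}-\frac92-\frac{d+2}{2}=\frac{4(d+1)^2}{9}+\frac{44d-437}{72}.
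$$
The last term is positive, which contradicts our assumption on $r$.

Finally, let $d\geq11$ be odd. The map $\partial/\partial x_0:S_d\to S_{d-1}$ is surjective and does not increase the real rank. So the forms of real rank at most $\rho(d)$ are dense in $S_{d-1}$. It follows that $\rho(d)\geq\rho(d-1)\geq2d^2/9$.
\end{proof}

\begin{corollary}\label{count}
For $d\geq5$, the number of typical real ranks of ternary forms of degree $d$ lies between
$$
\frac{d^2-9d-6}{18}\qquad\text{and}\qquad\frac{(d+2)(d+4)}{12}+1.
$$
\end{corollary}

\begin{proof}
By Theorem \ref{interval}, this number is $\rho(d)-\lceil N/3\rceil+1$. Apply Theorems \ref{upper} and \ref{lower}.
\end{proof}

\begin{example}
For $d=5$, Theorem \ref{upper} gives $\rho(5)\leq12$, which improves the bound $13$ of \cite{BBO}.

For $d=8$ we have $N=45$, and the generic rank is $15$. Suppose that $\rho(8)\leq17$. The first inequality of Proposition \ref{inequality} forces $a\leq3$. The second one then gives $34+\sqrt{19}\geq315/8$, which is false. Hence $15,16,17$ and $18$ are all typical ranks of ternary octics.

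For $d=10$, the generic rank is $22$, and Theorems \ref{upper} and \ref{lower} give $27\leq\rho(10)\leq36$.
\end{example}

\end{document}
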